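# A short proof, and a correction, of Cibotaru's odd-rank Lefschetz duality theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cibotaru associates a pair of Pfaffian transgression forms to an oriented Riemannian vector bundle of odd rank. His main theorem states that this pair is Lefschetz dual to the zero section of the disk bundle, and his argument uses gradient flows, blow-ups and limits of currents. We observe that the three connections in the construction share a parallel section over the sphere bundle. The secondary transgression therefore vanishes identically, and the duality follows from Stokes' theorem and one integral over a fibre. That integral also shows that the printed statement needs a correction: the pair must be multiplied by 2.

## 1. The theorem and its background

References to [C] are to the arXiv version of July 2015. Its main result is Theorem 1.4, whose duality assertion is restated as Theorem 7.6.

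### 1.1 Setting

Let $B$ be a closed oriented $n$-manifold. Let $\pi:E\to B$ be an oriented Riemannian vector bundle of odd rank $r=2k-1$, with a metric connection $\nabla$. Write $D$ for the closed unit disk bundle, $S=\partial D$ for the sphere bundle, and $z:B\to D$ for the zero section. Restriction of a form or a connection always means pull-back. In orientations and fibre integrals the fibre comes first, and boundaries are oriented with the outer normal first.

The cohomology $H^*(D,S)$ is that of the complex
$$
\Omega^j(D,S)=\Omega^j(D)\oplus\Omega^{j-1}(S),\qquad d(\alpha,\beta)=(-d\alpha,\ \alpha|_S+d\beta).
$$
A pair $(\alpha,\beta)$ defines a current on $D$ and a form on $B$:
$$
\mathscr L(\alpha,\beta)(\zeta)=\int_D\alpha\wedge\zeta+\int_S\beta\wedge\zeta,
\qquad
\nu(\alpha,\beta)=\int_{D/B}\alpha+\int_{S/B}\beta .
$$
The boundary of a current $R$ is given by $dR(\zeta)=R(d\zeta)$. A closed pair of degree $r$ is *Lefschetz dual to the zero section* if its current differs by a boundary from $[B]:\zeta\mapsto\int_Bz^*\zeta$.

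Consider a metric connection on an oriented bundle of rank $2k$, with curvature matrix $(F_{ij})_{0\le i,j\le r}$ in an oriented orthonormal frame. Its Pfaffian is the closed form
$$
\operatorname{Pf}=(2\pi)^{-k}\sum \operatorname{sgn}(i_1j_1\dots i_kj_k)\,F_{i_1j_1}\wedge\dots\wedge F_{i_kj_k}.
$$
The sum runs over the $(2k-1)!!$ partitions of $\{0,\dots,r\}$ into pairs. The transgression of metric connections $\nabla^1,\dots,\nabla^m$ over a manifold $X$ is
$$
\operatorname{TPf}(\nabla^1,\dots,\nabla^m)=\int_{\Delta^{m-1}}\operatorname{Pf}\Big(\sum_i t_i\nabla^i\Big).
$$
Here the $t_i$ are barycentric coordinates, the simplex is oriented by the order of its vertices, and the connections are pulled back to $\Delta^{m-1}\times X$.

### 1.2 Cibotaru's pair

The bundle $\mathbb R\oplus\pi^*E$ over $D$ has two unit sections,
$$
e=(1,0),\qquad x(v)=\frac{(1-|v|^2,\ 2v)}{1+|v|^2}.
$$
They are orthogonal over $S$. Define three metric connections.

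* Over $D$, let $\nabla^2=d\oplus\pi^*\nabla$.
* Over $D$, let $\nabla^1$ make $x$ parallel and act on $x^\perp$ as the orthogonal projection of $\nabla^2$.
* Over $S$, let $\nabla^3$ make $e$ and $x$ parallel and act on $\{e,x\}^\perp$ as the orthogonal projection of $\nabla^2$.

These are the connections of [C, §7], transferred from $S(\mathbb R\oplus E)$ by the inverse stereographic projection $x$, as prescribed there. The pair in question is
$$
\omega=-\operatorname{TPf}(\nabla^1,\nabla^2)\in\Omega^r(D),\qquad
\gamma=-\operatorname{TPf}(\nabla^1,\nabla^2,\nabla^3)\in\Omega^{r-1}(S).
$$

Let $h:[0,1]\times D\to D$ be the map $h(t,v)=tv$, and put $K\xi=\int_{[0,1]}h^*\xi$.

> **Theorem.**
>
> **(a)** We have $d\omega=0$, $\omega|_S=0$ and $\gamma=0$. In particular, $(\omega,\gamma)$ is closed.
>
> **(b)** The integral of $\omega$ over each fibre of $D$ is $\tfrac12$.
>
> **(c)** The pair $2(\omega,\gamma)$ is Lefschetz dual to the zero section. More precisely,
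> $$2\mathscr L(\omega,\gamma)-[B]=dR,\qquad\text{where } R(\xi)=2\int_D\omega\wedge K\xi .$$
>
> **(d)** The map $\nu:H^{*+r}(D,S)\to H^*(B)$ is an isomorphism, with inverse
> $$\Theta(\eta)=2\,(\omega\wedge\pi^*\eta,\ \gamma\wedge\pi^*\eta).$$

Theorem 1.4 of [C] asserts the duality in (c) and the formula in (d) without the factor 2. **In that form it is false**, already when $B$ is a point (Section 3). The theorem above gives both conclusions with the correct constant and no additional hypothesis.

### 1.3 Previous work and what is new

The only argument I know for this pair is that of [C]. It uses homotopy formulas for currents (§4) and a limit theorem for a vertical gradient flow, proved by blowing up to manifolds with corners (Theorem 5.4). It then needs a further blow-up to extend the third connection (§7) and a symmetry argument (Appendix A). The bijectivity of $\nu$ is deduced from Lefschetz and Poincaré duality.

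Several related results are classical.

* The transgression of the Pfaffian on a sphere bundle is due to Chern [Ch1, Ch2], as is the fact that it restricts to the normalized volume form on each fibre.
* Sha [S, Theorem 0.2] related the class of Chern's form on the whole of $S(\mathbb R\oplus E)$ to the Thom class, using the Gysin sequence. For tangent bundles, he also noted that the form vanishes along sections of the equator [S, §2].
* Other explicit Thom forms appear in [MQ, HL, PV].

These works do not treat the secondary transgression $\gamma$.

The new observation is that $e$ is parallel for *all three* connections over $S$. The principle that a common parallel section kills a transgression is already used in [C, Lemma 7.5], but there it is applied to $(\nabla^1,\nabla^3)$ and $(\nabla^2,\nabla^3)$ with two different sections. Using the single section $e$ removes the boundary term at the outset, so no flow, blow-up, limit or duality theorem is needed. We also obtain the correct constant and the explicit primitive $R$.

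Steps 3 and 4 below follow the standard arguments for Thom forms in Bott and Tu [BT, §§5–6]. We write them out, and we also carry out Chern's fibre computation. No result of [C] is used, nor is the Thom isomorphism or the Chern–Gauss–Bonnet theorem.

## 2. Proof

We use Stokes' theorem along a compact oriented fibre $Y$:
$$
\int_Yd\alpha=\int_{\partial Y}\alpha+(-1)^{\dim Y}\,d\int_Y\alpha. \tag{1}
$$

### Step 1. A common parallel section: proof of (a)

A metric connection with a parallel unit section has zero Pfaffian. Indeed, in an orthonormal frame starting with that section, the first row and column of the curvature vanish. A section that is parallel for several connections is parallel for $\sum t_i\nabla^i$, so their transgression vanishes too.

Since $\nabla^1x=0$ and $\nabla^2e=0$, formula (1) gives
$$d\omega=\operatorname{Pf}(\nabla^1)-\operatorname{Pf}(\nabla^2)=0.$$

Now restrict to $S$. There $e$ is a section of $x^\perp$, so $\nabla^1e$ is the projection of $\nabla^2e=0$. Also $\nabla^3e=0$ by definition. Thus $e$ is parallel for all three connections, and so $\omega|_S=0$ and $\gamma=0$.

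### Step 2. One fibre: proof of (b)

Fix $b\in B$, and let $\Sigma$ be the unit sphere of $\mathbb R\oplus E_b$. The map $x$ identifies $D_b$ with a closed hemisphere of $\Sigma$. It preserves orientation, because $x(0)=e$ and its derivative at $0$ is $w\mapsto(0,2w)$.

We compute on all of $\Sigma$, with $x$ as the position vector. Here $\nabla^2=d$ and $\nabla^1=d+A$, where
$$A_{ij}=x_i\,dx_j-x_j\,dx_i$$
in any oriented orthonormal basis of $\mathbb R\oplus E_b$. Indeed, $(d+A)x=0$, and $(d+A)w=dw-\langle dw,x\rangle x$ for sections $w\perp x$. Reversing the path of connections gives
$$\omega=\int_{[0,1]}\operatorname{Pf}(d+tA).$$

We have $dA_{ij}=2\,dx_i\wedge dx_j$. Since $|x|=1$, we also have $(A\wedge A)_{ij}=-dx_i\wedge dx_j$. The curvature of $d+tA$ on $[0,1]\times\Sigma$ is therefore
$$F_{ij}=dt\wedge A_{ij}+(2t-t^2)\,dx_i\wedge dx_j .$$
At a given point of $\Sigma$, choose the basis so that $x=(1,0,\dots,0)$. At that point $dx_0=0$, $\mathrm{vol}_\Sigma=dx_1\wedge\dots\wedge dx_r$, and
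$$F_{0j}=dt\wedge dx_j,\qquad F_{ij}=(2t-t^2)\,dx_i\wedge dx_j\qquad(i,j\ge1).$$
Each of the $(2k-1)!!$ signed terms of the Pfaffian sum equals $(2t-t^2)^{k-1}\,dt\wedge\mathrm{vol}_\Sigma$. Wallis' integral gives
$$\int_0^1(2t-t^2)^{k-1}dt=\int_0^1(1-u^2)^{k-1}du=\frac{(2k-2)!!}{(2k-1)!!}.$$
Hence, on the fibre,
$$
\omega=\frac{(2k-2)!!}{(2\pi)^k}\,\mathrm{vol}_\Sigma=\frac{(k-1)!}{2\pi^k}\,\mathrm{vol}_\Sigma=\frac{\mathrm{vol}_\Sigma}{\operatorname{Vol}(\Sigma)}. \tag{2}
$$
Its integral over a hemisphere is $\frac12$.

### Step 3. Duality: proof of (c)

For $\zeta\in\Omega^n(D)$, formula (1) applied to $h^*\zeta$ reads
$$\zeta=\pi^*z^*\zeta+dK\zeta+Kd\zeta .$$
Multiply on the left by $2\omega$ and integrate over $D$. The first term gives $\int_Bz^*\zeta$, by (b) and Fubini's theorem. The second gives $0$, by Stokes' theorem, because $d\omega=0$ and $\omega|_S=0$. The third gives $R(d\zeta)$. Since $\gamma=0$, we obtain
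$$2\mathscr L(\omega,\gamma)(\zeta)=[B](\zeta)+R(d\zeta).$$
The functional $R$ is a current because $|R(\xi)|\le C\sup|\xi|$.

### Step 4. The inverse of $\nu$: proof of (d)

Since $r$ is odd, $\Theta$ commutes with $d$ by (a), and $\nu$ commutes with $d$ by (1). By (a) and (b), $\nu\Theta=\mathrm{id}$ on forms. All of this holds over every open set $U\subset B$. It remains to show that $\Theta$ is an isomorphism in cohomology.

Suppose first that $U\cong\mathbb R^n$. Then $(D|_U,S|_U)\cong(D^r,S^{r-1})\times U$. By homotopy invariance and the exact sequence of the pair, its cohomology is $\mathbb R$ in degree $r$ and zero otherwise. The map $\Theta:H^*(U)\to H^{*+r}(D|_U,S|_U)$ has a left inverse, and both spaces are one-dimensional, so it is an isomorphism.

Both $\Omega^*(U)$ and $\Omega^*(D|_U,S|_U)$ have Mayer–Vietoris sequences in $U$, obtained from partitions of unity on the base, and $\Theta$ commutes with restriction. The five lemma and induction on the number of sets in a finite good cover of $B$ now show that $\Theta$ is an isomorphism over $B$. ∎

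## 3. The factor 2

**The printed statement fails for every $E$.** By (c), the current $\mathscr L(\omega,\gamma)$ is homologous to $\frac12[B]$. The class of $[B]$ is nonzero, since it pairs nontrivially with the pull-back of a volume form of $B$.

The simplest case can be checked directly. Let $B$ be a point and $E=\mathbb R$. Then $S$ consists of two points, over which all connections coincide, so $\gamma=0$. On $D=[-1,1]$ we have $x=(\cos\theta,\sin\theta)$ with $\theta=2\arctan v$. Therefore
$$\omega=\frac{d\theta}{2\pi}=\frac{dv}{\pi(1+v^2)},\qquad \nu(\omega,\gamma)=\int_{-1}^1\omega=\frac12 .$$

This is not a difference of conventions. In [C, §7], the integral of $\operatorname{TPf}(\nabla^1,\nabla^2)$ over the *whole* sphere is $-1$, in agreement with (2). The introduction of [C] interchanges the names $\nabla^1$ and $\nabla^2$. With that labelling the pair is $(-\omega,0)$, and the required factor is $-2$.

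**A step that fails in [C].** The proof of Theorem 7.6 ends by claiming that an auxiliary form $\operatorname{TPf}(\hat\nabla^3,\hat\nabla^1)$ has fibre integral zero because it is invariant under a reflection. That reflection reverses the orientation of $\mathbb R\oplus E$, so it changes the sign of the Pfaffian. In rank one, $\hat\nabla^3=d$ away from the poles, and the integral is $1$ by (2).

**An alternative correction.** One can keep the printed formulas and change the transfer map instead. Replace $x$ by the smooth section
$$x(v)=\Big(\cos\pi|v|,\ \frac{\sin\pi|v|}{|v|}\,v\Big),$$
and keep $\nabla^3$ as it was, defined by $e$ and $(0,v)$. Now $x=-e$ on $S$, so $e$ is again parallel for all three connections. Each open disk maps diffeomorphically onto $\Sigma\setminus\{-e\}$, so its integral in Step 2 is $1$. Steps 3 and 4 then prove (c) and (d) without the factor 2.

## Appendix. Even rank

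This appendix is not needed for the main theorem. It records that the even-rank Theorems 1.2 and 1.3 of [C] need no flows either: they follow from (2) by Chern's classical argument [Ch1, Ch2].

Let $E$ have rank $2k$, and allow the compact oriented manifold $B$ to have a boundary, with inclusion $\iota:\partial B\to B$. Let $s$ be a section such that $s$ and $s|_{\partial B}$ are transverse to zero. Orient $Z=s^{-1}(0)$ with its normal bundle $E|_Z$ first. Off $Z$, let $\nabla'$ make $s/|s|$ parallel and act on $s^\perp$ as the projection of $\nabla$. Put $\psi=-\operatorname{TPf}(\nabla',\nabla)$, so that $d\psi=-\operatorname{Pf}(\nabla)$.

The form $\psi$ is the pull-back by $s/|s|$ of a smooth form on the sphere bundle of $E$. By (2), that form restricts to the normalized volume form on each fibre. Near a point of $Z$, the components $y$ of $s$ in an oriented orthonormal frame extend to coordinates $(y,w)$, with $w$ in a half-space at boundary points. In these coordinates, $\psi$ is the normalized angular form in $y$ plus terms of size $O(|y|^{2-2k})$. In particular, $\psi$ is integrable on $B$ and on $\partial B$.

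Stokes' theorem on $\{|s|\ge\varepsilon\}$ gives, as $\varepsilon\to0$,
$$
\int_B\operatorname{Pf}(\nabla)\wedge\zeta+\int_{\partial B}\psi\wedge\zeta-\int_Z\zeta=-\int_B\psi\wedge d\zeta,
\qquad \zeta\in\Omega^{n-2k}(B). \tag{3}
$$
If $s$ has no zeros on $\partial B$, this says that $(\operatorname{Pf}(\nabla),\psi|_{\partial B})$ is Lefschetz dual to $Z$. That is Theorem 1.2(b) of [C].

In general, define currents $T(\xi)=\int_B\psi\wedge\xi$ and $T'(\xi)=-\int_{\partial B}\psi\wedge\xi$. Applying (3) to $B$ and to $\partial B$ gives
$$\big(\operatorname{Pf}(\nabla)-[Z],\ \operatorname{Pf}(\nabla)|_{\partial B}-[\partial Z]\big)=(\iota_*T'-dT,\ dT').$$
The right side is the relative boundary of $(T,T')$, which proves Theorem 1.2(a).

For Theorem 1.3, take $B$ closed and apply (3) to the tautological section over $D$ to get the duality. The formula for $\nu^{-1}$ follows from Step 4 with
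$$\Theta(\eta)=(\pi^*\operatorname{Pf}(\nabla)\wedge\pi^*\eta,\ \psi\wedge\pi^*\eta).$$
The only change is that $\Theta$ and $\nu$ now anticommute with $d$.

## References

[BT] R. Bott and L. W. Tu, *Differential Forms in Algebraic Topology*, Graduate Texts in Mathematics 82, Springer, 1982.

[Ch1] S.-S. Chern, A simple intrinsic proof of the Gauss–Bonnet formula for closed Riemannian manifolds, *Ann. of Math.* 45 (1944), 747–752.

[Ch2] S.-S. Chern, On the curvatura integra in a Riemannian manifold, *Ann. of Math.* 46 (1945), 674–684.

[C] D. Cibotaru, Chern–Gauss–Bonnet and Lefschetz duality from a currential point of view, arXiv:1507.07014 (July 2015).

[HL] F. R. Harvey and H. B. Lawson, *A theory of characteristic currents associated with a singular connection*, Astérisque 213 (1993).

[MQ] V. Mathai and D. Quillen, Superconnections, Thom classes, and equivariant differential forms, *Topology* 25 (1986), 85–110.

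[PV] P.-E. Paradan and M. Vergne, Equivariant relative Thom forms and Chern characters, arXiv:0711.3898.

[S] J.-P. Sha, A secondary Chern–Euler class, *Ann. of Math.* 150 (1999), 1151–1158; arXiv:math/9911269.
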